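# Isolated sections of (2,4) Calabi–Yau threefolds: an elementary proof of density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Li proved that the isolated sections of a very general hypersurface of bidegree $(2,4)$ in $\mathbb P^1\times\mathbb P^3$ are Zariski dense. He deduced this from the infinite generation of a group of algebraic cycles, which he proved using Néron models of intermediate Jacobians. We prove density directly, using the implicit function theorem and divisibility of polynomials. We also give a short, separate proof of infinite generation.

## 1. Introduction

We work over $\mathbb C$. Let $V$ be the space of forms $F(s,t;x_0,\dots,x_3)$ of bidegree $(2,4)$, and put $X_F=\{F=0\}\subset\mathbb P^1\times\mathbb P^3$. A general $X_F$ is a smooth Calabi–Yau threefold, fibred over $\mathbb P^1$ in quartic K3 surfaces. A section of this fibration is *isolated* if it is a reduced isolated point of the Hilbert scheme of $X_F$.

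"Very general" means outside a countable union of proper Zariski closed subsets. This is the meaning of "general" in [Li]; see Remark 6.2 there.

**Theorem A** ([Li, Theorem 1]). *For very general $F$, the isolated sections of $X_F\to\mathbb P^1$ form a countably infinite set, and their union is Zariski dense in $X_F$.*

**Theorem B** ([Li, Theorem 2]). *For very general $F$, these sections generate a subgroup of infinite rank in the group of $1$-cycles on $X_F$ modulo algebraic equivalence. In particular, this subgroup is not finitely generated.*

### Previous work

Hassett and Tschinkel [HT] proved density of sections for very general pencils of K3 surfaces of low degree, including hypersurfaces of bidegree $(1,4)$. Their sections move in one-parameter families. Clemens [C] proved that rigid rational curves on a very general quintic threefold generate a group of infinite rank modulo algebraic equivalence. Voisin [V1] proved infinite generation of the Griffiths group for very general non-rigid Calabi–Yau threefolds, using cycles that need not be sections.

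The only proof of Theorem A that I know is Li's. He obtains isolated sections by deforming those of a rational elliptic surface contained in a singular $X_F$. Following Clemens, he then places a node on one section at a time, and deforms that section to all orders after a double base change. He constructs a semistable model and computes the component group of its Green–Griffiths–Kerr Néron model [GGK]. This gives Theorem B, and Theorem A follows by the Néron–Severi theorem.

### What is new

The statements are Li's, and the contribution here is the proofs. We keep his starting point, a hypersurface $x_0f+lq=0$ containing the rational elliptic surface $x_0=q=0$. We take the form $l$ of bidegree $(1,1)$ to be the product $tx_1$, and consider the single family
$$F_\delta=x_0f+x_1(tq-\delta g).$$
At $\delta=0$, the sections of the elliptic surface project to curves of unbounded degree in the plane $x_0=0$. We show that as $\delta$ moves, **these curves remain planar, but their planes separate**. A surface of degree $m$ cannot contain irreducible curves of degree greater than $m$ in $m+1$ different planes, and density follows. Playing unbounded degrees against a fixed surface is also the last step in [HT].

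The proof of Theorem A occupies §§2–3. It uses no Hodge theory, no groups of cycles, and no curves through singular points. It also works over every uncountable algebraically closed field.

In §4, which is not needed for Theorem A, we prove Theorem B by applying Mumford's method of holomorphic $2$-forms [M] to one K3 fibre. This reduces Theorem B to the linear independence of rational functions with distinct poles.

## 2. Two standard lemmas

A section of degree $d$ of $\mathbb P^1\times\mathbb P^r\to\mathbb P^1$ is a tuple $\sigma=(\sigma_j)$ of binary forms of degree $d$ in $s,t$ with no common zero, taken up to a scalar. For a bihomogeneous form $H$, write $H(\sigma)$ for the binary form $H(s,t;\sigma(s,t))$.

The sections of $\{H=0\}$ are the solutions of $H(\sigma)=0$. Such a section is isolated exactly when this system of equations has zero Zariski tangent space at $\sigma$. Explicitly, the linear map
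$$dH_\sigma(\xi)=\sum_j\xi_j\,\frac{\partial H}{\partial x_j}(\sigma),$$
on tuples $\xi$ of binary forms of degree $d$, must have kernel $\mathbb C\sigma$. There are finitely many isolated sections of each degree, since they are isolated points of a scheme of finite type.

**Lemma 1.** *Fix $d_1,\dots,d_N$. The tuples $(F;\ell_1,\dots,\ell_N)$, where $\ell_n$ is an isolated section of $X_F$ of degree $d_n$, form a scheme étale over $V$.*

*Proof.* For $\sigma$ of degree $d$, the binary form $F(\sigma)$ has degree $4d+2$. So $F(\sigma)=0$ is a system of $4d+3$ equations on an open subset of $\mathbb P^{4d+3}$. A solution is isolated exactly when the square Jacobian matrix of this system is invertible. ∎

In particular, an isolated section deforms holomorphically with $F$, whether or not $X_F$ is smooth.

The second lemma is classical (see [N]). Put $o=(1,0)$, representing the point $t=0$ of $\mathbb P^1$.

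**Lemma 2.** *There exist a form $q(s,t;x_1,x_2,x_3)$ of bidegree $(1,3)$ and isolated sections $y^n=(y^n_1,y^n_2,y^n_3)$, $n\ge1$, of $S=\{q=0\}\subset\mathbb P^1\times\mathbb P^2$ such that:*

1. *their degrees satisfy $2\le d_1<d_2<\cdots$, and the image of $y^n$ in $\mathbb P^2$ is an irreducible curve of degree $d_n$;*
2. *$y^n_1(o)=1$, and the points $y^n(o)$ are pairwise distinct.*

*Proof.* Take a smooth plane cubic $A=0$. Take a cubic $B=0$ meeting it in nine distinct points, two of which differ by a non-torsion class; three very general lines will do. Put $q=sA+tB$. Then $S$ is the blow-up of $\mathbb P^2$ at the nine points, and the exceptional curves are sections of the elliptic fibration $S\to\mathbb P^1$. Two of them differ by an element of infinite order, as one sees on the fibre $A=0$. Hence $S$ has infinitely many sections.

Since $K_S=\mathcal O_S(-1,0)$, adjunction shows that every section has normal bundle $\mathcal O(-1)$, and so is isolated. The degrees of the sections are therefore unbounded. A section of positive degree is not exceptional, so it maps birationally onto its image in $\mathbb P^2$. This gives a sequence satisfying (1).

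No $y_1^n$ is identically zero, since the image of $y^n$ is not a line. So there are only countably many points of $\mathbb P^1$ over which some $y_1^n$ vanishes or two of the sections meet. Change coordinates on $\mathbb P^1$ so that $o$ is not one of them, and rescale each $y^n$. ∎

## 3. Proof of Theorem A

Put $p_n=(o;y^n(o))$. Choose forms $f,g$ of bidegree $(2,3)$ in $(s,t;x_1,x_2,x_3)$ such that

* **(i)** for every $n$, the binary forms $f(y^n)$ and $t\,y_1^n$ are coprime (in particular $f(p_n)\neq0$);
* **(ii)** the numbers $g(p_n)/f(p_n)$ are pairwise distinct.

Condition (i) asks that $f$ be nonzero at countably many given points. Since the $p_n$ are distinct, condition (ii) then asks that $g$ avoid countably many hyperplanes. So both can be met. Define
$$F_\delta=x_0f+x_1(tq-\delta g)\in V,\qquad \sigma^n=(0,y^n_1,y^n_2,y^n_3).$$

**Step 1. Each $\sigma^n$ is an isolated section of $X_{F_0}$.**

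Drop the index $n$. Clearly $F_0(\sigma)=0$. For $\xi=(\xi_0,\eta)$ we have
$$(dF_0)_\sigma(\xi)=\xi_0\,f(y)+t\,y_1\,dq_y(\eta).$$
Suppose this vanishes. By (i), the form $ty_1$ of degree $d+1$ divides the form $\xi_0$ of degree $d$. Hence $\xi_0=0$. Then $dq_y(\eta)=0$, so $\eta\in\mathbb Cy$ by Lemma 2. Thus $\xi\in\mathbb C\sigma$.

By Lemma 1, each $\sigma^n$ extends to a holomorphic family $\sigma^n(\delta)$ of isolated sections of $X_{F_\delta}$, for $\delta$ near $0$. We only use finitely many $n$ at a time.

**Step 2. The image of $\sigma^n(\delta)$ in $\mathbb P^3$ lies in a plane $x_0=\lambda_n(\delta)x_1$, and**
$$\lim_{\delta\to0}\frac{\lambda_n(\delta)}{\delta}=\frac{g(p_n)}{f(p_n)}.\tag{1}$$

Write $\tau=\sigma^n(\delta)$. The equation $F_\delta(\tau)=0$ reads
$$\tau_0\,f(\tau)=\tau_1\bigl(\delta\,g(\tau)-t\,q(\tau)\bigr).$$
The binary forms $\tau_1$ and $f(\tau)$ are coprime at $\delta=0$, and hence for small $\delta$. So $\tau_1$ divides $\tau_0$. They are forms of the same degree, so $\tau_0=\lambda_n(\delta)\tau_1$ for a scalar $\lambda_n(\delta)$. Cancelling $\tau_1$ and evaluating at $o$, where $t=0$, gives
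$$\lambda_n(\delta)\,f(o;\tau(o))=\delta\,g(o;\tau(o)).$$
This proves (1).

**Step 3. Fix $m\ge1$. For small $\delta\ne0$, no nonzero form $P(x_0,\dots,x_3)$ of degree $m$ vanishes on all of $\sigma^m(\delta),\dots,\sigma^{2m}(\delta)$.**

Let $m\le n\le 2m$. Since $d_n>m$, substitution of $y^n$ is an injective linear map on ternary forms of degree $m$. For small $\delta$, it remains injective when $y^n$ is replaced by the last three components of $\sigma^n(\delta)$.

Suppose $P(\sigma^n(\delta))=0$. By Step 2, the ternary form $P(\lambda_n(\delta)x_1,x_1,x_2,x_3)$ lies in the kernel of this substitution, so it is zero. Hence $x_0-\lambda_n(\delta)x_1$ divides $P$.

By (1) and (ii), the numbers $\lambda_m(\delta),\dots,\lambda_{2m}(\delta)$ are distinct for small $\delta\neq0$. So a form $P$ vanishing on all these sections is divisible by $m+1$ pairwise non-proportional linear forms. Therefore $P=0$.

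**Step 4. Conclusion.**

Consider the scheme of Lemma 1 for the degrees $d_m,\dots,d_{2m}$. The condition that no nonzero form of degree $m$ vanishes on all the sections is the injectivity of a linear map, so it defines a Zariski open subset. This subset is nonempty by Step 3. Étale maps are open, so its image $U_m\subset V$ is a nonempty Zariski open set.

Let $F\in\bigcap_{m\ge1}U_m$, with $X_F$ smooth and irreducible. If the isolated sections of $X_F$ were not dense, the closure of their union would have dimension at most $2$. Its image in $\mathbb P^3$ would then lie in a surface of some degree $m$, contradicting $F\in U_m$.

So the isolated sections are dense, and in particular there are infinitely many. They are countable because there are finitely many of each degree. ∎

**Remark.** The proof works over any uncountable algebraically closed field $k$. Hensel's lemma gives $\sigma^n(\delta)$ over $k[[\delta]]$, formula (1) becomes $\lambda_n\equiv\delta\,g(p_n)/f(p_n)\pmod{\delta^2}$, and Step 3 is read over $k((\delta))$.

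## 4. Proof of Theorem B

We use two classical facts from Hodge theory.

**(G)** *For very general $F$, no nonzero rational Hodge substructure of $H^3(X_F,\mathbb Q)$ has only types $(2,1)$ and $(1,2)$.*

This is Griffiths' argument [G]. At a very general point, the largest such substructure is invariant under monodromy. It is proper because $h^{3,0}=1$. Since $H^3(\mathbb P^1\times\mathbb P^3)=0$, all of $H^3(X_F,\mathbb Q)$ is vanishing cohomology, and monodromy acts irreducibly on it [V2, §3.2].

**(D)** *If $\overline T$ is a smooth projective compactification of a smooth variety $T$, then $H^0(\overline T,\Omega^2)\to H^2(T,\mathbb C)$ is injective* [D, §3.2].

Fix $N$. In the scheme of Lemma 1 for $d_1,\dots,d_N$, let $M$ be the connected component containing
$$\mu_0=(F_0;\sigma^1,\dots,\sigma^N).$$
It is smooth, irreducible and étale over $V$. Let $\pi:\mathcal X\to M$ be the family of hypersurfaces, with its families of sections $\ell_1,\dots,\ell_N$.

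It suffices to show that these sections are linearly independent modulo algebraic equivalence on the geometric generic fibre of $\pi$. Indeed, all the data are defined over a countable field, so a very general fibre with its sections is abstractly isomorphic to the geometric generic one. A very general $X_F$ then has $N$ independent isolated sections for every $N$.

So suppose that $Z=\sum c_n\ell_n$, with $c_n\in\mathbb Z$, is algebraically trivial on the geometric generic fibre. We must show that all $c_n$ vanish.

Let $\gamma$ be the map from $M$ to the space of quartic forms that sends $(F;\ell_1,\dots,\ell_N)$ to $G=F(o;\cdot)$. It is smooth, being an étale map followed by a linear surjection. Along a fibre $T$ of $\gamma$, the threefolds all contain the same quartic surface $Q=\{G=0\}$ over $o$. Evaluating the sections at $o$ gives morphisms $e_n:T\to Q$.

**Lemma 3.** *After replacing $M$ by a dense open subset, on every fibre $T$ of $\gamma$ the surface $Q$ is smooth and*
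$$\sum_n c_n\,e_n^*\omega=0\qquad\text{for }\omega\in H^0(Q,\Omega^2_Q).$$

*Proof.* We may replace $M$ by any irreducible variety étale over it. So assume that all the $X_F$ and $Q$ are smooth, and spread out the algebraic equivalence. This gives a smooth projective family of connected curves $\rho:\mathcal C\to M$, a divisor $D$ on $\mathcal C$ of degree zero on the fibres, and a codimension-two cycle $\Gamma$ on $\mathcal C\times_M\mathcal X$, with $Z=\Gamma_*D$ up to rational equivalence.

The induced map of local systems
$$\Gamma_*:R^1\rho_*\mathbb Q\to R^3\pi_*\mathbb Q$$
is fibrewise a morphism of Hodge structures of type $(1,1)$. By (G) it vanishes at a very general point, and hence everywhere.

Now restrict the families to $T$, and let $L^\bullet$ denote the Leray filtrations over $T$. Since $D$ has degree zero on the fibres, $[D]\in L^1H^2(\mathcal C_T)$. The relative correspondence $\Gamma$ respects the Leray filtrations, and by the above it acts as zero on $\mathrm{Gr}^1_L$. Thus
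$$[Z]\in L^2H^4(\mathcal X_T,\mathbb C).$$

Using the inclusion $T\times Q\subset\mathcal X_T$, define
$$\Phi:H^4(\mathcal X_T,\mathbb C)\to H^2(T,\mathbb C),\qquad \Phi(\beta)=\int_Q\beta|_{T\times Q}\cup\omega .$$
By functoriality of the Leray spectral sequence, $\Phi$ is computed on $L^2$ by the map $H^2(T,R^2\pi_*\mathbb C)\to H^2(T,\mathbb C)$ induced by
$$H^2(X_F,\mathbb C)\to\mathbb C,\qquad \theta\mapsto\int_Q\theta|_Q\cup\omega .$$
This last map is zero, because $H^2(X_F,\mathbb C)$ is spanned by divisor classes, by the Lefschetz hyperplane theorem. Hence $\Phi([Z])=0$.

On the other hand, the family $\ell_n$ meets $T\times Q$ transversally in the graph of $e_n$. So $\Phi([Z])$ is the class of the form $\sum c_ne_n^*\omega$. This form extends holomorphically to a smooth projective compactification of $T$ on which all the $e_n$ extend. By (D), it is zero. ∎

We now compute this form near $\mu_0$, on the original $M$. In the chart $x_1=1$ we may take
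$$\omega=\frac{dx_2\wedge dx_3}{\partial G/\partial x_0}.$$
Let $u_n,v_n,h_n$ be the rational functions on $M$ given by the values of $x_2$, $x_3$ and $\partial G/\partial x_0$ at $\ell_n(o)$ in this chart. They are regular at $\mu_0$, and $h_n(\mu_0)=f(p_n)\ne0$. So the form
$$\alpha=\sum_n c_n\,\frac{du_n\wedge dv_n}{h_n}$$
is regular near $\mu_0$. By Lemma 3, it vanishes generically as a relative form for the smooth map $\gamma$. It therefore vanishes on all fibres of $\gamma$ near $\mu_0$.

Let $f'(s,t;x_1,x_2,x_3)$ be a form near $f$, and let $(a,b)\in\mathbb C^2$ be near $0$. The form and sections
$$x_0f'+t\,x_1\,q(s,t;\,x_1,\,x_2-ax_1,\,x_3-bx_1),\qquad (0,\;y_1^n,\;y_2^n+ay_1^n,\;y_3^n+by_1^n)$$
define a point of $M$ near $\mu_0$. For fixed $f'$, these points lie in a single fibre of $\gamma$, namely the one over $G=x_0f'(o;\cdot)$. On this two-parameter family,
$$u_n=y^n_2(o)+a,\qquad v_n=y_3^n(o)+b,\qquad h_n=f'(p_n).$$
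Thus $\alpha$ pulls back to $\bigl(\sum_n c_n/f'(p_n)\bigr)\,da\wedge db$, and we conclude that
$$\sum_{n=1}^N\frac{c_n}{f'(p_n)}=0 .$$

This holds for all $f'$ near $f$, so it is an identity of rational functions of $f'$. The points $p_n$ are distinct, so the functions $1/f'(p_n)$ have their poles along distinct hyperplanes. Hence every $c_n$ is zero. ∎

## References

[C] H. Clemens, *Homological equivalence, modulo algebraic equivalence, is not finitely generated*, Publ. Math. IHÉS 58 (1983), 19–38.

[D] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[G] P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969), 460–541.

[GGK] M. Green, P. Griffiths and M. Kerr, *Néron models and limits of Abel–Jacobi mappings*, Compos. Math. 146 (2010), 288–366.

[HT] B. Hassett and Y. Tschinkel, *Potential density of rational points for K3 surfaces over function fields*, Amer. J. Math. 130 (2008), 1263–1278; arXiv:math/0604222.

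[Li] Z. Li, *Sections of Calabi–Yau threefolds with K3 fibration*, Trans. Amer. Math. Soc. 366 (2014), 6313–6328. Numbering follows the arXiv version of November 2011.

[M] D. Mumford, *Rational equivalence of 0-cycles on surfaces*, J. Math. Kyoto Univ. 9 (1969), 195–204.

[N] M. Nagata, *On rational surfaces II*, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1960), 271–293.

[V1] C. Voisin, *The Griffiths group of a general Calabi–Yau threefold is not finitely generated*, Duke Math. J. 102 (2000), 151–186.

[V2] C. Voisin, *Hodge Theory and Complex Algebraic Geometry II*, Cambridge University Press, 2003.
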